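\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\id{{\rm id}}

\begin{document}
\title{Homotopy Shadowing in Cross Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishii and Smillie proved that the homotopy type of an expanding system, or of a system which is hyperbolic with respect to product cone fields, determines its topological conjugacy class. We give one short proof for both cases. The key step is to exchange the vertical coordinates of a point and its image. The cone conditions then become a single contraction inequality, and the shadowing orbit is obtained by repeated lifting through one covering map.
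\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper concerns the problem of recovering a hyperbolic dynamical system from homotopy information. Shub~\cite{S} solved it for expanding maps of compact manifolds. Ishii and Smillie~\cite{IS} extended his theorem to partially defined and multivalued maps, and to maps of saddle type. For a map $f$ with maximal invariant set $\Lambda$ in a region $U$, their main result can be stated informally as follows.

\begin{thm}[Ishii--Smillie]
\label{thm:intro1}
Among maps which are expanding on $U$, and among maps which are hyperbolic with respect to product cone fields on $U=M_x\times M_y$, the homotopy type of $f$ on $U$ determines $f:\Lambda\to\Lambda$ up to topological conjugacy.
\end{thm}

The precise statement is Theorem~\ref{thm:main}, which comprises Theorems 4.2, 5.21 and 9.1 of~\cite{IS}. For compact systems, including all hyperbolic systems in the sense of \cite[Definition 5.3]{IS}, we allow arbitrary continuous homotopy equivalences. For general noncompact systems one needs bounds on the lengths of the homotopies. Such bounds are implicit in the proofs of~\cite{IS}, and the theorem is false without them (Remark~\ref{rmk:bounded}).

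Restricting a hyperbolic map to a horizontal slice and projecting to $M_x$ gives its {\it associated expanding system}. The second main result of~\cite{IS} will follow quickly from the first.

\begin{thm}[Ishii--Smillie]
\label{thm:intro2}
In the hyperbolic case, if $M_y$ is contractible, then $f:\Lambda\to\Lambda$ is topologically conjugate to the inverse limit of the associated expanding system.
\end{thm}

The precise statement is Theorem~\ref{thm:associated}, which is \cite[Corollary 9.5]{IS}.

In~\cite{IS} there are separate shadowing theorems for the two cases. The expanding case is handled by lifting paths. The hyperbolic case takes much more work. One puts a product structure and cone fields on the space of orbits of each finite length, selects intersection points of horizontal and vertical submanifolds in these spaces, and controls a zigzag of correcting paths. Uniqueness and continuity are then proved separately in each case.

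Other treatments cover parts of the theory. Nekrashevych~\cite{N} obtains the expanding case for compact, semi-locally simply connected spaces from a stronger theorem on iterated monodromy groups. Pilgrim and Thurston~\cite{PT} extend the expanding shadowing theorem of~\cite{IS} to families. For H\'enon maps close to a hyperbolic polynomial, the inverse limit description is due to Hubbard and Oberste-Vorth~\cite{HO}. Radu and Tanase~\cite{RT} reprove it by a graph transform, and Mummert~\cite{Mu} studies H\'enon maps by holomorphic shadowing.

Our observation is that path lifting alone handles the hyperbolic case as well. Write $f(x,y)=(x',y')$ and put
$$\rho(x,y)=(x',y),\qquad \kappa(x,y)=(x,y').$$
The cone conditions give $\|D\kappa(v)\|<\|D\rho(v)\|$ in the maximum norm, and $\rho$ is a covering. A sequence of points $p_i$ is an orbit exactly when $\rho(p_i)$ consists of the first coordinate of $\kappa(p_{i+1})$ and the second coordinate of $\kappa(p_{i-1})$. We solve this equation by applying $\kappa$ and lifting through $\rho$, over and over. No spaces of finite orbits, invariant families of submanifolds or intersection numbers are needed. One estimate, Lemma~\ref{lmm:decay}, gives existence, uniqueness and continuity in both cases.

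The ingredients have a history. Treating $(x',y)$ as the independent variable is Shilnikov's {\it cross form}, which he combined with a contraction on a space of sequences~\cite{Sh}; see also~\cite{PY}, and~\cite{SM} for H\'enon maps. The covering $\rho$ already appears in~\cite{IS}, where it supplies product coordinates. For expanding systems our iteration is that of \cite[Section 7]{IS}, carried out in families as in~\cite{PT}. Solving for the whole semi-conjugacy at once goes back to Shub~\cite{S} and Franks~\cite{F}. The formal argument of Section~\ref{sec:functorial} is a condensed form of \cite[Section 10]{IS}. What we add is the use of the cross form, globally and for homotopy classes of paths, to reduce the hyperbolic case to the expanding argument. We do not use any result of these papers.

Sections~\ref{sec:mds} and~\ref{sec:systems} contain the definitions, the passage to the cross form and the main statement. The shadowing theorem is proved in Sections~\ref{sec:hpo} and~\ref{sec:shadowing}, and the main theorem in Section~\ref{sec:functorial}. Section~\ref{sec:associated} is needed only for Theorem~\ref{thm:intro2}.

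\section{Multivalued dynamical systems and homotopy equivalence}
\label{sec:mds}

All maps are continuous. The {\it tracks} of a homotopy $\alpha:Z\times[0,1]\to W$ are the paths $\alpha(z)=\alpha(z,\cdot)$. We write $\alpha\cdot\beta$ for concatenation and $\overline\alpha$ for reversal. Juxtaposition means composition, so that $(\phi\alpha s)(z,t)=\phi(\alpha(sz,t))$. We write $\alpha\sim\beta$ if, for each $z$, the tracks $\alpha(z)$ and $\beta(z)$ are homotopic relative to endpoints.

We will use the homotopy lifting property of a covering $\rho:E\to W$ \cite[Proposition 1.30]{H}. For any space $Z$ and any map $u:Z\to E$, a homotopy starting at $\rho u$ has a unique lift starting at $u$. Consequently, if $\beta$ and $\beta'$ start at the same map and $\rho\beta\sim\rho\beta'$, then $\beta\sim\beta'$.

The following notions are those of \cite[Sections 2 and 3]{IS}.

\begin{dfn}
A {\it multivalued dynamical system}, or {\it system}, $\cX=(X^0,X^1;\iota,f)$ is a pair of maps $\iota,f:X^1\to X^0$. An {\it orbit} is a sequence $(p_i)$ in $X^1$ with $f(p_i)=\iota(p_{i+1})$. The orbits indexed by $i\geq0$ and by $i\in\ZZ$ form spaces $X^{+\infty}$ and $X^{\pm\infty}$ with the product topology. The shift on either space is denoted by $\hat f$.
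\end{dfn}

\begin{dfn}
A {\it homotopy semi-conjugacy} $h=(h^0,h^1;G,H)$ from $\cX$ to $\cY=(Y^0,Y^1;\iota,g)$ consists of maps $h^j:X^j\to Y^j$, a homotopy $G$ from $h^0f$ to $gh^1$, and a homotopy $H$ from $h^0\iota$ to $\iota h^1$.
\end{dfn}

The identity $\id_\cX$ consists of identity maps and constant homotopies. The composition of $h$ with a homotopy semi-conjugacy $k=(k^0,k^1;G',H')$ defined on $\cY$ is
$$kh=(k^0h^0,\ k^1h^1;\ k^0G\cdot G'h^1,\ k^0H\cdot H'h^1).$$

\begin{dfn}
\label{dfn:equivalence}
Let $h$ and $\tilde h=(\tilde h^0,\tilde h^1;\tilde G,\tilde H)$ both go from $\cX$ to $\cY$. They are {\it homotopic} if there are homotopies $T$ from $h^0$ to $\tilde h^0$ and $S$ from $h^1$ to $\tilde h^1$ with
\begin{equation}
\label{eq:TS}
G\cdot gS\sim Tf\cdot\tilde G,\qquad H\cdot\iota S\sim T\iota\cdot\tilde H.
\end{equation}
A {\it homotopy equivalence} consists of $h:\cX\to\cY$ and $k:\cY\to\cX$ together with such homotopies from $kh$ to $\id_\cX$ and from $hk$ to $\id_\cY$.
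\end{dfn}

\section{Expanding and hyperbolic systems: Definitions and results}
\label{sec:systems}

\subsection{The two classes of systems}

\begin{dfn}
A system is {\it expanding} if $X^0$ and $X^1$ are complete length spaces, $f$ is a covering, and there are $\delta>0$ and $\lambda>1$ such that $d(fp,fq)\geq\lambda\, d(\iota p,\iota q)$ whenever $d(p,q)<\delta$.
\end{dfn}

For the second class, let $M_x$ and $M_y$ be connected manifolds, possibly with boundary, with complete infinitesimal metrics $|\cdot|$. Let $M_y$ be simply connected. Let $\iota$ be the inclusion of an open set $X^1$ in $X^0=M_x\times M_y$, and let $f:X^1\to X^0$ be a diffeomorphism onto its image. Subscripts $x$ and $y$ will denote the coordinates of a map into a product. Put
\begin{equation}
\label{eq:cross}
\rho=(f_x,\iota_y),\qquad\kappa=(\iota_x,f_y).
\end{equation}
For a tangent vector $v$ of $X^1$ write
$$a=|D\iota_x(v)|,\quad b=|D\iota_y(v)|,\quad a'=|Df_x(v)|,\quad b'=|Df_y(v)|.$$

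\begin{dfn}
\label{dfn:hyp}
Such a system is {\it hyperbolic} if $\rho$ is proper, $f_y(X^1)$ is bounded, and there is $\lambda>1$ such that for every $v$
\begin{align*}
a>b\ &\Longrightarrow\ a'>b'\ \text{ and }\ a'\geq\lambda a,\\
b'>a'\ &\Longrightarrow\ b>a\ \text{ and }\ b\geq\lambda b'.
\end{align*}
We work in either of two settings:
\begin{enumerate}
\item[(A)] $\iota_x(X^1)$ is bounded, as it is when $M_x$ is compact;
\item[(B)] $M_x$ and $M_y$ are bounded domains in $\CC$ with their Poincar\'e metrics, and $f$ is holomorphic.
\end{enumerate}
\end{dfn}

A proper map of manifolds with boundary is understood to take boundary to boundary, as is needed for $\rho$ to have a degree in \cite[Definition 5.1]{IS}. Setting (A) includes \cite[Definition 5.3 and Remark 5.4]{IS}, and setting (B) includes the H\'enon maps of \cite[Subsection 5.2]{IS}. Boundedness of $f_y(X^1)$ is the standing condition $(\ast)$ of that paper.

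\subsection{The cross form}

Consider any system in which $X^0=M_x\times M_y$ is a product of complete metric spaces, with the metric $d=\max(d_x,d_y)$. Define $\rho$ and $\kappa$ by~\eqref{eq:cross} and put
$$K=\cl\iota_x(X^1)\times\cl f_y(X^1).$$

\begin{dfn}
The system is {\it cross-contracting} if $\rho$ is a covering and there is $0<\theta<1$ such that each $p\in X^1$ has a neighborhood on which
\begin{equation}
\label{eq:contract}
d(\kappa q,\kappa q')\leq\theta_p\, d(\rho q,\rho q'),
\end{equation}
where $\theta_p=\theta$ if $\rho(p)\in K$ and $\theta_p=1$ otherwise. It is of {\it compact type} if in addition $K$ is compact and $\rho$ has finite fibers.
\end{dfn}

\begin{prp}
\label{prp:cross}
Expanding systems and hyperbolic systems are cross-contracting, after the metric of $M_y$ is multiplied by a constant in setting {\rm(B)}. Compact expanding systems, and hyperbolic systems in setting {\rm(A)}, are of compact type.
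\end{prp}

\begin{proof}
For an expanding system take $M_y$ to be a point. Then $\rho=f$ and $\kappa=\iota$, and the assertions are immediate with $\theta=1/\lambda$.

For a hyperbolic system let $v\neq0$. If $a\geq b$, then $a>0$. Stretching the horizontal component of $v$ by $1+\varepsilon$ and letting $\varepsilon\to0$ gives $a'\geq\lambda a$. The same argument applies to the vertical component of $Df(v)$. Thus
\begin{equation}
\label{eq:either}
\bigl(a<b\ \text{ or }\ 0<a\leq a'/\lambda\bigr)\quad\text{and}\quad\bigl(b'<a'\ \text{ or }\ 0<b'\leq b/\lambda\bigr).
\end{equation}
In the maximum norm, which induces the distance $d$, this yields
\begin{equation}
\label{eq:strict}
\|D\kappa(v)\|=\max(a,b')<\max(a',b)=\|D\rho(v)\|.
\end{equation}
In particular $D\rho$ is invertible, so $\rho$ is a local diffeomorphism. (It is open at boundary points by invariance of domain, applied to the doubles.) Being proper, it is a finite covering. The norm of $D\kappa\circ(D\rho)^{-1}$ is continuous and less than one. By integration along short paths, \eqref{eq:contract} will follow once this norm is at most some $\theta<1$ near $\rho^{-1}(K)$.

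In setting (A) this is clear, since $K$ and $\rho^{-1}(K)$ are compact.

In setting (B), given $p\in X^1$, lift a product of uniformizations $\DD^2\to X^0$ through $\rho$ to a map $\pi:\DD^2\to X^1$ with $\pi(0)=p$. Identify $M_y$ with $\DD$ so that $f_y(p)=0$. Then $|f_y\pi|\leq r$, where $0<r<1$ depends only on the diameter of $f_y(X^1)$. The Schwarz lemma on complex lines through $0$ gives $b'\leq r\max(a',b)$, and \eqref{eq:either} gives $a\leq\max(a'/\lambda,b)$. For $1<w<1/r$ we get
$$\max(a,wb')\leq\theta\max(a',wb),\qquad\theta=\max(1/\lambda,\,1/w,\,wr)<1.$$
So it suffices to multiply the metric of $M_y$ by $w$.
\end{proof}

Every orbit satisfies $\rho(p_i)=(\iota_x(p_{i+1}),f_y(p_{i-1}))\in K$, where the second coordinate is omitted for an expanding system. Hence for a system of compact type $X^{\pm\infty}$ is compact, and so is $X^{+\infty}$ in the expanding case.

\subsection{Statement of main result}

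We treat two cases together. In the {\it two-sided case} orbits are bi-infinite and $X^\infty=X^{\pm\infty}$. In the {\it one-sided case} the factors $M_y$ are points, orbits are forward infinite and $X^\infty=X^{+\infty}$. The length of a path $\gamma$ in $X^1$ will always mean the length of $\rho\gamma$; compare \cite[Subsections 5.1 and 7.2]{IS}. A family of paths is {\it bounded} if their lengths have a finite common bound.

\begin{dfn}
\label{dfn:bounded}
A homotopy equivalence between cross-contracting systems is {\it bounded} if
\begin{enumerate}
\item[(i)] the tracks of $G,H,G',H'$ and of the two homotopies $S$, taken at points which lie on orbits, form a bounded family, and
\item[(ii)] $h^1$ and $k^1$ take bounded families of paths ending on orbits to bounded families.
\end{enumerate}
\end{dfn}

\begin{thm}
\label{thm:main}
Let each of $\cX$ and $\cY$ be expanding or hyperbolic, or more generally cross-contracting. Suppose that a homotopy equivalence between them is given, and that either both systems are of compact type or the equivalence is bounded. Then it induces a topological conjugacy between $\hat f:X^{\pm\infty}\to X^{\pm\infty}$ and $\hat g:Y^{\pm\infty}\to Y^{\pm\infty}$. For expanding systems the same statement holds for $X^{+\infty}$ and $Y^{+\infty}$.
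\end{thm}

The proof is completed in Section~\ref{sec:functorial}.

\begin{rmk}
\label{rmk:bounded}
Boundedness is not mentioned in the statements of~\cite{IS}. However, pseudo-orbits and homotopies between them have bounded length by definition there, so bounds of type (i) and (ii) are used in \cite[Lemmas 6.2, 10.1 and 10.5]{IS} and in the proofs of continuity. They cannot be dropped. The map $x\mapsto2x$ of $\RR$ is an expanding system which is homotopy equivalent to a point, and its orbit space is $\RR$.
\end{rmk}

\section{Homotopy pseudo-orbits and their cross form}
\label{sec:hpo}

Fix a cross-contracting system $\cX$, a space $Z$ and a map $s:Z\to Z$. In the two-sided case $s$ is a homeomorphism. In the one-sided case it is arbitrary, and all terms below which contain a negative power of $s$ are omitted.

\begin{dfn}
A {\it homotopy pseudo-orbit over $Z$} is a pair $(u,\alpha)$, where $u:Z\to X^1$ is a map and $\alpha$ is a homotopy from $fu$ to $\iota us$. A homotopy $\beta$ from $u$ to $u'$ {\it joins} $(u,\alpha)$ to $(u',\alpha')$ if
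$$\alpha\cdot\iota\beta s\sim f\beta\cdot\alpha'.$$
A map $u$ is {\it exact} if $fu=\iota us$. We regard it as a homotopy pseudo-orbit with constant $\alpha$.
\end{dfn}

Joining homotopies can be reversed and concatenated. Exact maps correspond to semi-conjugacies $Z\to X^\infty$ by the formula $z\mapsto(u(s^iz))_i$.

For a map or a homotopy $u$ with values in $X^1$, define
$$\Phi u=(\iota_xus,\ f_yus^{-1}).$$
Its values lie in $K$. If $(u,\alpha)$ is a homotopy pseudo-orbit, then
$$\alpha^*=(\alpha_x,\ \overline{\alpha_y}\,s^{-1})$$
is a homotopy from $\rho u$ to $\Phi u$.

\begin{lmm}
\label{lmm:cross}
A map $v$ is exact if and only if $\rho v=\Phi v$. A homotopy $\beta$ from $u$ to an exact map $v$ joins $(u,\alpha)$ to $v$ if and only if $\rho\beta\sim\alpha^*\cdot\Phi\beta$.
\end{lmm}

\begin{proof}
We compare with $fv=\iota vs$ and $f\beta\sim\alpha\cdot\iota\beta s$ one coordinate at a time. In the first coordinate the conditions are identical. In the second they read $\iota_yvs=f_yv$ and $\iota_y\beta s\sim\overline{\alpha_y}\cdot f_y\beta$, and we compose with $s^{-1}$.
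\end{proof}

\begin{dfn}
A homotopy of maps from $Z$ to $X^0$ or $X^1$ is {\it admissible} if either
\begin{enumerate}
\item[(a)] $Z$ is compact and $\cX$ is of compact type, or
\item[(b)] its tracks form a bounded family.
\end{enumerate}
\end{dfn}

\section{Shadowing and its uniqueness in cross form}
\label{sec:shadowing}

\subsection{Existence of shadowing}

\begin{thm}
\label{thm:shadowing}
Every homotopy pseudo-orbit $(u,\alpha)$ with $\alpha$ admissible is joined to an exact map by an admissible homotopy $\beta$. If $\alpha$ has bounded tracks, then so does $\beta$.
\end{thm}

The proof rests on the following estimate.

\begin{lmm}
\label{lmm:decay}
Let $\beta_n:Z\times[0,1]\to X^1$, $n\geq0$, satisfy $\rho\beta_{n+1}=\Phi\beta_n$, and let $\beta_0$ be admissible. Then there is a constant $C$ such that for $n\geq1$ every track of $\rho\beta_n$ has diameter at most $Cn\theta^n$. In case {\rm(b)} the same bound holds for its length.
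\end{lmm}

\begin{proof}
The path $\rho\beta_{n+1}(z)$ consists of one coordinate of $\kappa\beta_n(sz)$ and one of $\kappa\beta_n(s^{-1}z)$. In particular $\rho\beta_n$ has values in $K$ for $n\geq1$.

(a) Each point of $K$ has an evenly covered open neighborhood such that \eqref{eq:contract} holds with the constant $\theta$ on each of the finitely many sheets over it. Choose $\varepsilon>0$ so that every subset of $K$ of diameter at most $\varepsilon$ lies in one of these neighborhoods. A path $\gamma$ over such a subset stays in one sheet, so $\diam\kappa\gamma\leq\theta\diam\rho\gamma$. Since $Z$ is compact, we can cut $[0,1]$ into $N$ intervals on each of which every track of $\rho\beta_1$ has diameter at most $\varepsilon$. As $d$ is the maximum metric, induction shows that on the same intervals the tracks of $\rho\beta_n$ have diameter at most $\varepsilon\theta^{n-1}$. A whole track therefore has diameter at most $N\varepsilon\theta^{n-1}$.

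(b) Let $L$ bound the lengths of the tracks of $\beta_0$. Fix $z$ and $n$, and consider the finitely many paths $\beta_m(s^jz)$ with $m<n$ and $|j|\leq n$. There is $\eta>0$ such that, whenever $|t-t'|<\eta$, the values of each of them at $t$ and $t'$ satisfy~\eqref{eq:contract}, with the constant $1$ if $m=0$ and $\theta$ if $m\geq1$. Applying this $n$ times gives
$$d\bigl(\rho\beta_n(z,t),\rho\beta_n(z,t')\bigr)\leq\theta^{n-1}\max_{|j|\leq n}d\bigl(\rho\beta_0(s^jz,t),\rho\beta_0(s^jz,t')\bigr).$$
Replace the maximum by a sum, and add over any partition of $[0,1]$ of mesh less than $\eta$. It follows that $\rho\beta_n(z)$ has length at most $(2n+1)L\theta^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadowing}]
Let $\beta_0$ be the lift of $\alpha^*$ through $\rho$ which starts at $u_0=u$. It is admissible, with bounded tracks if $\alpha$ has bounded tracks. It ends at a map $u_1$ with $\rho u_1=\Phi u_0$. Suppose that $\beta_n$ goes from $u_n$ to $u_{n+1}$ and that $\rho u_{n+1}=\Phi u_n$. Then $\Phi\beta_n$ has a lift $\beta_{n+1}$ which starts at $u_{n+1}$, and this lift ends at a map $u_{n+2}$ with $\rho u_{n+2}=\Phi u_{n+1}$.

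Let $\beta:Z\times[0,\infty)\to X^1$ be the concatenation $\beta_0\cdot\beta_1\cdots$. By Lemma~\ref{lmm:decay} and completeness of $X^0$, the maps $\rho\beta(\cdot,t)$ converge uniformly as $t\to\infty$. Thus $\rho\beta$ extends continuously to $Z\times[0,\infty]$, and by the homotopy lifting property so does $\beta$. Put $v=\beta(\cdot,\infty)$. Passing to the limit in $\rho u_{n+1}=\Phi u_n$ gives $\rho v=\Phi v$. By construction $\rho\beta=\alpha^*\cdot\Phi\beta$ up to reparametrization. By Lemma~\ref{lmm:cross}, $v$ is exact and $\beta$ joins $(u,\alpha)$ to $v$. In case (b) the tracks of $\beta$ are bounded because $\sum n\theta^n<\infty$.
\end{proof}

\subsection{Uniqueness of shadowing}

\begin{prp}
\label{prp:unique}
Two exact maps which are joined by an admissible homotopy are equal.
\end{prp}

\begin{proof}
Let $\beta_0$ be admissible and join $u$ to $v$, so that $\rho\beta_0\sim\Phi\beta_0$. Since $\Phi u=\rho u$, we may define $\beta_{n+1}$ inductively as the lift of $\Phi\beta_n$ which starts at $u$. If $\beta_n\sim\beta_0$, then
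$$\rho\beta_{n+1}=\Phi\beta_n\sim\Phi\beta_0\sim\rho\beta_0,$$
and so $\beta_{n+1}\sim\beta_0$. Hence every $\beta_n(z)$ goes from $u(z)$ to $v(z)$. By Lemma~\ref{lmm:decay} the diameter of $\rho\beta_n(z)$ tends to zero. Therefore $\rho u(z)=\rho v(z)$, and for large $n$ the loop $\rho\beta_n(z)$ lies in an evenly covered neighborhood of this point. Its lift is then closed, so $u(z)=v(z)$.
\end{proof}

\begin{rmk}
Taking $Z=\NN$ or $\ZZ$ with $s(i)=i+1$ gives both homotopy shadowing theorems and their uniqueness statements \cite[Theorems 7.1 and 8.1, Corollary 7.4, Proposition 8.8]{IS}.
\end{rmk}

\section{Associated expanding systems}
\label{sec:associated}

Let $\cX$ be hyperbolic. Choose $y_0\in M_y$ and put $N=\iota_y^{-1}(y_0)$. The {\it associated expanding system} is $\cY=(M_x,N;\iota_x,f_x)$. The shift on $Y^{\pm\infty}$ is the inverse limit of the shift on $Y^{+\infty}$. We deduce the following from Theorem~\ref{thm:main}.

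\begin{thm}
\label{thm:associated}
If $M_y$ is contractible, then the shifts on $X^{\pm\infty}$ and $Y^{\pm\infty}$ are topologically conjugate.
\end{thm}

\begin{proof}
Take a smooth homotopy $c_t$ from the identity of $M_y$ to the constant map $y_0$. Lift $(f_x,c_t\iota_y)$ through $\rho$ to a homotopy $r_t:X^1\to X^1$ with $r_0=\id$. Then $f_xr_t=f_x$ and $r_1(X^1)\subset N$. Moreover $r_1$ is the identity on $N$, since the loop $c_t(y_0)$ is null-homotopic. Put
$$G_t=(f_x,\ c_tf_y),\qquad H_t=(\iota_xr_t,\ \iota_y),\qquad\cX'=(X^0,X^1;H_1,G_1).$$
The equation $G_1(p_i)=H_1(p_{i+1})$ says that $p_{i+1}\in N$ and $f_x(p_i)=\iota_x(p_{i+1})$. So $\cX'$ and $\cY$ have the same bi-infinite orbits.

The system $\cX'$ has the same covering $\rho$ as $\cX$, with $\kappa'=(\iota_xr_1,y_0)$ in place of $\kappa$. The vectors $Dr_1(v)$ are horizontal, so
$$\|D\kappa'(v)\|\leq\lambda^{-1}|Df_x(Dr_1(v))|=\lambda^{-1}|Df_x(v)|\leq\lambda^{-1}\|D\rho(v)\|.$$
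Thus $\cX'$ is cross-contracting. Since $G\cdot\overline G$, $\overline G\cdot G$, $H\cdot\overline H$ and $\overline H\cdot H$ have null-homotopic tracks, $(\id,\id;G,H)$ and $(\id,\id;\overline G,\overline H)$ form a homotopy equivalence between $\cX$ and $\cX'$, with $T$ and $S$ constant.

To apply Theorem~\ref{thm:main} it remains to bound $G(p)$ and $H(p)$ for $p$ on a bi-infinite orbit of either system. For such $p$, both $f_y(p)$ and $\iota_y(p)$ lie in the compact set $\cl f_y(X^1)\cup\{y_0\}$, over which $c$ has bounded tracks. This bounds the lengths of $G(p)$ and of $t\mapsto\rho r_t(p)$. By~\eqref{eq:strict} the latter bounds the length of $H(p)$.
\end{proof}

\section{Functorial properties and proofs of the main results}
\label{sec:functorial}

A homotopy semi-conjugacy $h=(h^0,h^1;G,H)$ acts on homotopy pseudo-orbits by
$$h(u,\alpha)=(h^1u,\ \overline Gu\cdot h^0\alpha\cdot Hus).$$
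By the formula for composition, $k(h(u,\alpha))=(kh)(u,\alpha)$ up to reparametrization.

\begin{lmm}
\label{lmm:functorial}
{\rm(i)} If $\beta$ joins $(u,\alpha)$ to an exact map $v$, then $h^1\beta$ joins $h(u,\alpha)$ to $h(v)$.

{\rm(ii)} If $(T,S)$ is a homotopy from $h$ to $\tilde h$ and $u$ is exact, then $Su$ joins $h(u)$ to $\tilde h(u)$.
\end{lmm}

\begin{proof}
If $J$ is a homotopy from $\phi$ to $\psi$ and $\gamma$ is a path from $p$ to $q$, then the square $J(\gamma(t),t')$ shows that $J(p)\cdot\psi\gamma\sim\phi\gamma\cdot J(q)$. Using this first for $H$ and then for $G$, we obtain (i):
\begin{align*}
\overline Gu\cdot h^0\alpha\cdot Hus\cdot\iota h^1\beta s
&\sim\overline Gu\cdot h^0(\alpha\cdot\iota\beta s)\cdot Hvs\\
&\sim\overline Gu\cdot h^0f\beta\cdot Hvs
\ \sim\ gh^1\beta\cdot\overline Gv\cdot Hvs.
\end{align*}
For (ii), the relations~\eqref{eq:TS} and $\iota us=fu$ give
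\[
\overline Gu\cdot Hus\cdot\iota Sus\sim\overline Gu\cdot Tfu\cdot\tilde Hus\sim gSu\cdot\overline{\tilde G}u\cdot\tilde Hus.\qedhere
\]
\end{proof}

Now take $(Z,s)=(X^\infty,\hat f)$. The map $e_X:X^\infty\to X^1$ given by $(p_i)\mapsto p_0$ is exact, so $h(e_X)$ is a homotopy pseudo-orbit of $\cY$ over $X^\infty$. Applying Theorem~\ref{thm:shadowing} and Proposition~\ref{prp:unique} to it gives the following form of \cite[Theorems 4.3 and 5.22]{IS}.

\begin{prp}
\label{prp:induced}
Let $h$ be a homotopy semi-conjugacy from any system $\cX$ to a cross-contracting system $\cY$. Suppose that $X^\infty$ is compact and $\cY$ is of compact type, or that $Ge_X$ and $He_X$ have bounded tracks. Then there is a unique semi-conjugacy $h^\infty:X^\infty\to Y^\infty$ such that an admissible homotopy joins $h(e_X)$ to $e_Yh^\infty$. In the second case this homotopy can be taken with bounded tracks.\qed
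\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prp:cross} and~\ref{prp:induced} there are semi-conjugacies $h^\infty$ and $k^\infty$, a homotopy $\beta$ joining $h(e_X)$ to $e_Yh^\infty$, and a homotopy $\beta'$ joining $k(e_Y)$ to $e_Xk^\infty$. Let $(T,S)$ be the homotopy from $kh$ to $\id_\cX$. Over $X^\infty$ we have the joining homotopies
$$e_X\ \xrightarrow{\ \overline Se_X\ }\ k(h(e_X))\ \xrightarrow{\ k^1\beta\ }\ k(e_Yh^\infty)\ \xrightarrow{\ \beta'h^\infty\ }\ e_Xk^\infty h^\infty.$$
The first two come from Lemma~\ref{lmm:functorial}, and the third uses $h^\infty\hat f=\hat gh^\infty$. Their concatenation is admissible. For systems of compact type this is automatic. For a bounded equivalence, $\beta$ and $\beta'$ have bounded tracks ending on orbits, so it follows from Definition~\ref{dfn:bounded}.

Proposition~\ref{prp:unique} now gives $e_Xk^\infty h^\infty=e_X$. Since $k^\infty h^\infty$ commutes with the shift, it is the identity. By symmetry so is $h^\infty k^\infty$.
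\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}]
Take $X^0=U$ and $X^1=U\cap f^{-1}(U)$, with $\iota$ the inclusion. Then $e_X$ identifies $\Lambda$ with $X^{+\infty}$ in the expanding case and with $X^{\pm\infty}$ in the hyperbolic case. Apply Theorems~\ref{thm:main} and~\ref{thm:associated}.
\end{proof}

\end{document}
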